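\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

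\title[A short proof of the radial limit conjecture for CGP invariants]
{A Short Proof of the Radial Limit Conjecture for
Costantino--Geer--Patureau-Mirand Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misteg\aa{}rd and Murakami proved that a weighted sum of the GPPV series of a
negative definite plumbed three-manifold converges to its
Costantino--Geer--Patureau-Mirand invariant. We give a short proof of their
theorem. A finite geometric series and Taylor's formula for the exponential
replace the integral representation and the method of steepest descent, and the
weights are identified by a single use of Gaussian reciprocity for each parity
of the level. We also show that the non-integrality assumption under which the
theorem was proved cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a weighted tree with vertex set $V$ and negative definite
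linking matrix $B$, and let $M$ be the plumbed $3$-manifold that it defines. Fix
an integer $r\geq2$ with $4\nmid r$ and a class
$\omega\in H^1(M,\Q/2\Z)\smallsetminus H^1(M,\Z/2\Z)$. Let $w\in\Q^V$ lift the
values of $\omega$ on the meridians of the plumbing link. As in
\cite[Section 1.1]{MM}, the standing assumption is
\begin{equation}\label{eq:standing}
w_v\notin\Z\qquad\text{for all }v\in V
\end{equation}
(see Remark~\ref{rem:standing}). Write $Z_r(M,\omega)$ for the
Costantino--Geer--Patureau-Mirand (CGPM) invariant \cite{CGP14}, and
$\widehat Z_{\fraks}(M;q)$, $\fraks\in\Spin^c(M)$, for the
Gukov--Pei--Putrov--Vafa (GPPV) series \cite{GPPV,GM}.

Put $\e(z)=\exp(2\pi iz)$. With the constants $\Delta$ and $z_r(\omega,\fraks)$
of Section~\ref{sec:invariants}, consider the function
\[
\widehat Z_r(M,\omega;\tau)\coloneqq\e(-\Delta\tau)\sum_{\fraks\in\Spin^c(M)}
z_r(\omega,\fraks)\,\widehat Z_{\fraks}\bigl(M;\e(\tau+1/r)\bigr),
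\qquad\im\tau>0,
\]
where a rational power $\e(z)^a$ means $\e(az)$. A \emph{sector} is a set
$\{\tau\neq0:\theta_1\leq\arg\tau\leq\theta_2\}$ with
$0<\theta_1\leq\theta_2<\pi$.

\begin{conj}[{\cite[Conjecture 1.2]{CGuP}, in the form of
\cite[Conjecture 1.1]{MM}}]\label{conj}
In every sector,
\[
\lim_{\tau\to0}\widehat Z_r(M,\omega;\tau)=Z_r(M,\omega).
\]
\end{conj}

Costantino, Gukov and Putrov verified this for a family of $Y$-shaped graphs
\cite[Example 4.27]{CGuP}. The analogue for Witten--Reshetikhin--Turaev
invariants originates with Lawrence and Zagier \cite{LZ}, was formulated for
plumbings in \cite{GPPV}, and was settled by Murakami \cite{Mu}. We give a new
proof of the following result.

\begin{thm}[{Misteg\aa{}rd--Murakami \cite[Theorem 1.2]{MM}}]\label{thm:main}
Every pair $(M,\omega)$ as above satisfies Conjecture~\ref{conj}.
\end{thm}

The proof in \cite{MM} writes $\widehat Z_r$ as a sum of $2^{|V|}$ contour
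integrals, deforms the contours and applies stationary phase. A second argument
there uses the multivariable Euler--Maclaurin expansion of \cite{Mu} and covers
$\tau\in i\R_+$; see \cite{BJM} for Euler--Maclaurin summation in sectors. Both
arguments quote an evaluation of Gauss sums from \cite[Sections 3.2--3.4]{CGuP}.
The proof below uses none of these results. Its inputs are the surgery formulae
in Section~\ref{sec:invariants} and Poisson summation for a Gaussian.

\subsection{Gaussian Summation}

We write $n=|V|$, $\one=(1,\dots,1)$, $\xi^z=\e(z/2r)$ and
$\xi^\alpha=(\xi^{\alpha_v})_{v\in V}$. For a symmetric matrix $N$ we put
$N[y]=y^TNy$. Let
\[
F(x)\coloneqq\prod_{v\in V}(x_v-x_v^{-1})^{2-\deg(v)},
\]
and let $F_\ell$ be its principal value Laurent coefficients. As in
\cite{CGuP,MM}, the starting point is that one finite family of numbers
$c_\alpha$ expresses both sides of the conjecture:
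\begin{align}
Z_r(M,\omega)&=\sum_\alpha c_\alpha\,F(\xi^\alpha),\label{eq:Z}\\
\widehat Z_r(M,\omega;\tau)&=\sum_\alpha c_\alpha\sum_{\ell\in\Z^V}
F_\ell\,\xi^{\alpha\cdot\ell}\,\e\bigl(-\tau B^{-1}[\ell]/4\bigr).
\label{eq:Zhat}
\end{align}
Thus one must show that a Gaussian cutoff sums the Laurent series of $F$ to the
value of $F$ at $\xi^\alpha$. Write $F=R/(1-U)$ with Laurent polynomials $R,U$
such that $U(\xi^\alpha)=0$. Then
\[
F=(1+U+\dots+U^{2k-1})R+U^{2k}F .
\]
The first term has finitely many monomials and the correct value at
$\xi^\alpha$. In the second, $U^{2k}$ acts on the Gaussian as a difference
operator of high order, so this term contributes nothing in the limit. The same
estimate gives the full asymptotic expansion, which was obtained for sectors in
\cite[Theorem 1.3]{MM}, and it allows $\tau$ to approach $0$ tangentially.

\begin{cor}\label{cor:expansion}
Let $1<\gamma<2$ and
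$G(y)\coloneqq\sum_\alpha c_\alpha F\bigl((\xi^{\alpha_v}e^{y_v})_{v\in V}\bigr)$.
As $\tau\to0$ in the region $\im\tau\geq|\tau|^\gamma$,
\[
\widehat Z_r(M,\omega;\tau)\sim\sum_{m=0}^\infty\frac{(2\pi i\tau)^m}{m!}
\Bigl(-\tfrac14B^{-1}[\partial_y]\Bigr)^mG(y)\Big|_{y=0}.
\]
\end{cor}

\begin{rem}\label{rem:standing}
In \cite{MM}, assumption \eqref{eq:standing} is presented as costing no
generality, with a reference to \cite{CGP14}. That paper does provide a surgery
link with non-integral meridian values, but the link need not be a plumbing
link. In Section~\ref{sec:example} we exhibit a pair $(M,\omega)$ that violates
\eqref{eq:standing} and for which Conjecture~\ref{conj} is false. So
\eqref{eq:standing} has to be read as a hypothesis of Theorem~\ref{thm:main},
both in \cite{MM} and here. We make no claim about other pairs that violate it.
\end{rem}

\subsection{Organization}

Section~\ref{sec:invariants} fixes the definitions, and
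Section~\ref{sec:analysis} contains the summation lemma. We prove
\eqref{eq:Zhat} in Section~\ref{sec:generating} and deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:expansion} in
Section~\ref{sec:limit}. The example in Section~\ref{sec:example} is not used in
these proofs.

\section{Quantum Invariants}\label{sec:invariants}

All conventions are those of \cite{CGuP}, where the conjecture was stated.

\subsection{The GPPV Invariant}

Put $\delta=(\deg(v))_{v\in V}$ and identify $\Spin^c(M)$ with
$(\delta+2\Z^V)/2B\Z^V$. Choosing $|x_v|<1$ or $|x_v|>1$ for each $v$ gives
$2^n$ Laurent expansions of $F$. Let $\sum_\ell F_\ell x^\ell$ be their average.
By the binomial series, $F_\ell$ grows at most polynomially and vanishes unless
$\ell\in\delta+2\Z^V$. Since $\sum_v\deg(v)$ is even, we have
$F(x^{-1})=F(x)=F(-x)$, and in particular $F_{-\ell}=F_\ell$. Evaluated term by
term, the principal value integral that defines the GPPV series reads as
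follows.

\begin{dfn}[{\cite[Appendix A]{GPPV}}]\label{def:GPPV}
With $\Delta=-(3n+\tr B)/4$,
\[
\widehat Z_{\fraks}(M;q)\coloneqq
q^{\Delta}\sum_{\ell\in\fraks}F_\ell\,q^{-B^{-1}[\ell]/4}.
\]
\end{dfn}

\subsection{The CGPM Invariant}

Let $H_r=\{1-r,3-r,\dots,r-1\}$, $d(z)=\sin(\pi z/r)/\sin(\pi z)$ and
$\Delta_-=\xi^{3/2}\kappa\sqrt r$, where $\kappa=i,\ 1-i,\ -1$ for
$r\equiv1,2,3\bmod4$ respectively.

\begin{dfn}[\cite{CGP14}]
Let $L$ be an $n$-component surgery link for $M$ with negative definite linking
matrix and non-integral meridian values $w$. Let $Z_r(L,\alpha)$ be the
invariant of $L$ colored by $\alpha$. Then
\begin{equation}\label{eq:surgery}
Z_r(M,\omega)\coloneqq\Delta_-^{-n}\sum_{\alpha\in w+H_r^n}
Z_r(L,\alpha)\prod_vd(\alpha_v).
\end{equation}
\end{dfn}

The invariant of the plumbing link, and the Reidemeister torsion
$\calT=\calT(M,[\omega])$ of the character $a\mapsto\e(\omega(a))$, are given by
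\cite[Section 2.2]{CGP14} and \cite[Section 3.1]{CGuP}:
\begin{equation}\label{eq:plumbing}
Z_r(L,\alpha)=\xi^{(B[\alpha]-(r-1)^2\tr B)/2}\prod_vd(\alpha_v)^{1-\deg(v)},
\qquad
\calT=\prod_v(2i\sin\pi w_v)^{\deg(v)-2}.
\end{equation}
For $\alpha\in w+H_r^V$ we have $\xi^{r\alpha}=(-1)^{r-1}\xi^{rw}$, so
\[
\prod_vd(\alpha_v)^{2-\deg(v)}=F(\xi^\alpha)/F(\xi^{r\alpha})
=\calT F(\xi^\alpha).
\]
Hence \eqref{eq:surgery} is exactly \eqref{eq:Z}, with
\begin{equation}\label{eq:c}
c_\alpha\coloneqq\calT\,\Delta_-^{-n}\,
\e\Bigl(\frac{B[\alpha]-(r-1)^2\tr B}{4r}\Bigr),\qquad\alpha\in w+H_r^V .
\end{equation}

\subsection{Constants}

We use the following descriptions from \cite[Section 2.2]{CGuP}. The group
$H=H_1(M,\Z)=\Z^V/B\Z^V$ has order $|\det B|$. We have
$\omega(a)=w\cdot a\bmod2$, and so $Bw\in2\Z^V$. A spin structure is the class
modulo $2$ of a vector $s\in\Z^V$ with $(Bs)_v\equiv B_{vv}\bmod2$ for all $v$.
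The linking form, its quadratic refinement and the Rokhlin invariant satisfy
\begin{gather*}
\lk(a,b)=a\cdot B^{-1}b\bmod1,\qquad q_s(a)=B^{-1}[a]+s\cdot a\bmod2,\\
\mu(M,s)\equiv-n-B[s]\bmod4 .
\end{gather*}
The canonical surjection $\sigma\colon H\times\Spin(M)\to\Spin^c(M)$ sends
$(b,s)$ to the characteristic vector $2b+Bs$. The corresponding label in
$\delta+2\Z^V$ is obtained by subtracting $B\one$, so that
\[
\sigma(b,s)=2b+B(s-\one)+2B\Z^V .
\]

\begin{dfn}[{\cite[Conjecture 1.2]{CGuP}}]\label{def:z}
Let $\fraks=\sigma(b,s)$. For $r\equiv2\bmod4$,
\[
z_r(\omega,\fraks)\coloneqq\frac{\calT}{\sqrt{|H|}}\sum_{a\in H}
\e\Bigl(-\frac r4q_s(a)-\lk(a,b)-\frac{\omega(a)}2\Bigr).
\]
For $r=4h+\eps$ with $\eps=\pm1$,
\begin{gather*}
z_r(\omega,\fraks)\coloneqq-\e\Bigl(-\frac{\eps\mu(M,s)}4\Bigr)
\frac{\calT}{|H|}\sum_{a,f\in H}\e\bigl(W(a,f)\bigr),\\
W(a,f)\coloneqq-h\lk(a,a)+\eps\lk(a,f)+\eps\lk(f,f)-\lk(a,b)-\frac{\omega(a)}2 .
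\end{gather*}
\end{dfn}

These are the constants $c^{\mathrm{CGP}}_{\omega,\fraks}$ of \cite{CGuP}. They
are also the ones meant in \cite{MM}, where the transcription contains some
misprints.

\section{A Lemma from Asymptotic Analysis}\label{sec:analysis}

The next lemma is an instance of the classical localization principle for
trigonometric series. Its proof is a summation by parts, in the spirit of the
formal multiplication of Rajchman and Zygmund \cite[Chapter IX]{Zy}.

\begin{lem}\label{lem:summation}
Let $Q$ be a positive definite quadratic form on $\R^n$. Let
$A=\sum_{\ell\in\Z^n}a_\ell x^\ell$ be a formal series with
$a_\ell=O((1+|\ell|)^p)$ for some $p\geq0$, and suppose that $PA=R$ for Laurent
polynomials $P,R$. If $\zeta\in\bbC^n$ satisfies
$|\zeta_1|=\dots=|\zeta_n|=1$ and $P(\zeta)\neq0$, then in every sector
\[
\lim_{\tau\to0}\sum_{\ell\in\Z^n}a_\ell\,\zeta^\ell\,\e(\tau Q(\ell))
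=\frac{R(\zeta)}{P(\zeta)} .
\]
\end{lem}

\begin{proof}
After replacing $x_v$ by $\zeta_vx_v$ and dividing $P$ and $R$ by a constant, we
have $\zeta=\one$ and $P(\one)=1$. Put $U=1-P$, so that $U(\one)=0$ and
$A=R+UA$. Iterating gives, for every $k\geq1$,
\[
A=R_k+U^{2k}A,\qquad R_k\coloneqq(1+U+\dots+U^{2k-1})R .
\]
Let $E_\tau$ be the linear functional that replaces each $x^\ell$ by
$\phi(\ell)\coloneqq\e(\tau Q(\ell))$. It converges absolutely on series with
polynomially bounded coefficients, and the sum in the lemma is $E_\tau(A)$.
Since $R_k$ is a Laurent polynomial, $E_\tau(R_k)\to R_k(\one)=R(\one)$.

For the other term, write $U^{2k}$ as a finite sum $\sum_ju_jx^j$. Then
\[
E_\tau(U^{2k}A)=\sum_\ell a_\ell\sum_ju_j\,\phi(\ell+j).
\]
If $\psi$ is a polynomial of degree less than $2k$, then
\begin{equation}\label{eq:moments}
\sum_ju_j\,\psi(j)
=\psi(x_1\partial_1,\dots,x_n\partial_n)\,U^{2k}\big|_{x=\one}=0 .
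\end{equation}
Now $\phi(\ell+j)=\phi(\ell)e^z$, where $z=2\pi i\tau(Q(\ell+j)-Q(\ell))$ is a
quadratic polynomial in $j$. By \eqref{eq:moments}, we may subtract
$\sum_{m<k}z^m/m!$ from $e^z$ without changing the sum over $j$. By Taylor's
formula, what remains has modulus at most $|z|^k(1+|e^z|)$. Only finitely many
$j$ occur, so $z=O(|\tau|(1+|\ell|))$ and
\[
\Bigl|\sum_ju_j\,\phi(\ell+j)\Bigr|\leq
C|\tau|^k(1+|\ell|)^k\sum_j|u_j|\bigl(|\phi(\ell)|+|\phi(\ell+j)|\bigr).
\]
Multiply by $|a_\ell|$, sum over $\ell$, and shift $\ell$ in the terms
containing $\phi(\ell+j)$. For $|\tau|\leq1$ this gives
\begin{equation}\label{eq:bound}
|E_\tau(U^{2k}A)|\leq
C'|\tau|^k\sum_\ell(1+|\ell|)^{k+p}e^{-2\pi Q(\ell)\im\tau}
\leq C''|\tau|^k(\im\tau)^{-(k+p+n)/2},
\end{equation}
with constants independent of $\tau$. In a sector this is
$O(|\tau|^{(k-p-n)/2})$, which tends to $0$ once $k>p+n$.
\end{proof}

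\section{Proofs}\label{sec:proofs}

\subsection{The Generating Function}\label{sec:generating}

The following identity is implicit in \cite[Section 3]{CGuP} and is the
algebraic step of \cite{MM}.

\begin{prop}\label{prop:weights}
For $\fraks\in\Spin^c(M)$ and $\ell\in\fraks$,
\begin{equation}\label{eq:weights}
z_r(\omega,\fraks)\,\e\Bigl(\frac\Delta r-\frac{B^{-1}[\ell]}{4r}\Bigr)
=\sum_{\alpha\in w+H_r^V}c_\alpha\,\xi^{\alpha\cdot\ell}.
\end{equation}
\end{prop}

Our derivation rests on the observation that the binary form
$-ha^2+\eps af+\eps f^2$ in $W$ has discriminant $\eps r$. Reciprocity therefore
turns the whole double sum over $a,f$ into a Gauss sum modulo $r$.

Reciprocity goes back to Cauchy, Dirichlet, Kronecker and Krazer; see Deloup and
Turaev \cite{DT}, who also develop it for tensor products of forms. We state it
for mean values, which removes all integrality conditions, and include the
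classical theta function proof. For a function on $\Z^m$ that is periodic under
a sublattice of finite index, $\mean$ denotes the average over the quotient.

\begin{lem}\label{lem:reciprocity}
Let $N$ be an invertible symmetric rational $m\times m$ matrix of signature
$\sgn N$, and let $y\in\Q^m$. Then
\[
\mean_{j\in\Z^m}\e\bigl(\tfrac12N[j+y]\bigr)
=\e\bigl(\tfrac18\sgn N\bigr)\,|\det N|^{1/2}
\mean_{a\in\Z^m}\e\bigl(-\tfrac12N^{-1}[a]-a\cdot y\bigr).
\]
\end{lem}

\begin{proof}
Let $\Omega=N+it^2I$ with $t>0$. Poisson summation gives
\[
\sum_j\e\bigl(\tfrac12\Omega[j+y]\bigr)=\prod_\lambda(t^2-i\lambda)^{-1/2}
\sum_a\e\bigl(-\tfrac12\Omega^{-1}[a]-a\cdot y\bigr),
\]
where $\lambda$ runs over the eigenvalues of $N$ and the roots are principal. As
$t\to0$, the product tends to $\e(\frac18\sgn N)|\det N|^{-1/2}$. Since
$\Omega^{-1}=N^{-1}-it^2(N\Omega)^{-1}$, the summands are the two periodic
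functions of the lemma, multiplied by $\exp(-\pi|t(j+y)|^2)$ and
$\exp(-\pi(N\Omega)^{-1}[ta])$ respectively. Here $(N\Omega)^{-1}$ tends to the
positive definite matrix $N^{-2}$. Multiply by $t^m$ and split into residue
classes, so that each piece is a Riemann sum of a Gaussian. The two sums then
tend to the two mean values, multiplied by $\int e^{-\pi|x|^2}dx=1$ and
$\int e^{-\pi N^{-2}[x]}dx=|\det N|$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Write $\ell=2b+B(s-\one)$, where $b\in\Z^V$ and $s\in\Z^V$ represents a spin
structure, and put $u=B^{-1}b+w/2$. Then
\[
Bu\in\Z^V,\qquad a\cdot u\equiv\lk(a,b)+\omega(a)/2\bmod1\quad(a\in\Z^V).
\]
For $y\in\Q^V$ let $g(y)\coloneqq\mean_{j\in\Z^V}\e(B[j+y]/r)$, which depends
only on $y$ modulo $\Z^V$. Set $y_0=u+(s+r\one)/2$. As $\alpha$ runs over
$w+H_r^V$, we have $(\alpha+B^{-1}\ell)/2=j+y_0$, where $j$ runs over
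representatives of $\Z^V/r\Z^V$. Moreover $\e(B[j+y_0]/r)$ is $r\Z^V$-periodic,
because $2By_0\in\Z^V$. Completing the square therefore gives
\[
\sum_\alpha\e\Bigl(\frac{B[\alpha]}{4r}\Bigr)\xi^{\alpha\cdot\ell}
=\e\Bigl(-\frac{B^{-1}[\ell]}{4r}\Bigr)\,r^ng(y_0).
\]
After inserting \eqref{eq:c} and the values of $\Delta$ and $\Delta_-$, the
claim \eqref{eq:weights} becomes
\begin{equation}\label{eq:goal}
\frac{z_r(\omega,\fraks)}{\calT}
=\e\Bigl(\frac{(2-r)\tr B}4\Bigr)\Bigl(\frac{\sqrt r}\kappa\Bigr)^ng(y_0).
\end{equation}

\smallskip\noindent\emph{The case $r\equiv2\bmod4$.}
The first factor on the right of \eqref{eq:goal} is $1$. Also
$\kappa=\sqrt2\,\e(-1/8)$ and $g(y_0)=g(u+s/2)$. Lemma~\ref{lem:reciprocity}
with $N=2B/r$ gives
\[
\Bigl(\frac{\sqrt r}\kappa\Bigr)^ng(y_0)=\sqrt{|H|}\,\mean_{a\in\Z^V}
\e\Bigl(-\frac r4B^{-1}[a]-\frac{s\cdot a}2-a\cdot u\Bigr).
\]
Since $r/4\equiv1/2\bmod1$, this is $z_r(\omega,\fraks)/\calT$.

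\smallskip\noindent\emph{The case $r=4h+\eps$.}
Apply Lemma~\ref{lem:reciprocity} on $\Z^V\oplus\Z^V$ with $y=(u,0)$ and
\[
N=\frac1r\begin{pmatrix}2&-1\\-1&-2\eps h\end{pmatrix}\otimes B,\qquad
N^{-1}=\begin{pmatrix}2h&-\eps\\-\eps&-2\eps\end{pmatrix}\otimes B^{-1}.
\]
The function averaged on the right of the lemma is $\e(W(a,f))$. On the left,
the relations $4h\equiv-\eps\bmod r$ and $Bu\in\Z^V$ give
\[
\tfrac12N[(j+u,j')]=\frac{B[j+u]-j'\cdot B(j+u)-\eps hB[j']}r
\equiv\frac{B[j+2\eps hj'+u]}r\mod1,
\]
so the mean is $g(u)$. The integer $2\times2$ matrix in $N$ has determinant
$-\eps r$ and a positive diagonal entry, hence signature $1-\eps$. Thus
$|\det N|=r^{-n}|H|^2$ and $\sgn N=(\eps-1)n$. As
$\e((\eps-1)/8)=\kappa\,\e(-\eps/4)$, the lemma reads
\begin{equation}\label{eq:odd}
\Bigl(\frac{\sqrt r}\kappa\Bigr)^ng(u)
=\e\Bigl(-\frac{\eps n}4\Bigr)\frac1{|H|}\sum_{a,f\in H}\e\bigl(W(a,f)\bigr).
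\end{equation}
Since $r$ is odd, $y_0\equiv u+r(s+\one)/2\bmod\Z^V$. Expanding the square gives
$g(y_0)=\e(\eps B[s+\one]/4)\,g(u)$. Also $2-r\equiv\eps\bmod4$. By
\eqref{eq:odd} and Definition~\ref{def:z}, the claim \eqref{eq:goal} now follows
from the congruence
\[
\tr B+B[s+\one]-n\equiv B[s]+n-2\equiv-\mu(M,s)-2\mod4 .
\]
This congruence holds because $\one\cdot Bs\equiv\tr B\bmod2$, and because
$B[\one]=\tr B+2(n-1)$ for a tree.
\end{proof}

Multiply \eqref{eq:weights} by $F_\ell\,\e(-\tau B^{-1}[\ell]/4)$ and sum over
$\fraks$ and $\ell\in\fraks$. All sums converge absolutely, and by
Definition~\ref{def:GPPV} the result is \eqref{eq:Zhat}.

\subsection{Proof of the Radial Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
P=\prod_v(x_v-x_v^{-1})^{\deg(v)},\qquad R=\prod_v(x_v-x_v^{-1})^2 .
\]
Each Laurent expansion $A$ of $F=R/P$ satisfies $PA=R$, hence so does their
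average $\sum_\ell F_\ell x^\ell$. For $\alpha\in w+H_r^V$, every $\alpha_v$ is
real and non-integral by \eqref{eq:standing}. So $\xi^\alpha$ lies on the unit
torus and $P(\xi^\alpha)\neq0$. By Lemma~\ref{lem:summation} with
$Q(\ell)=-B^{-1}[\ell]/4$, the inner sum in \eqref{eq:Zhat} tends to
$F(\xi^\alpha)$ in every sector. The theorem follows from \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expansion}]
We return to the proof of Lemma~\ref{lem:summation}. If
$\im\tau\geq|\tau|^\gamma$, the bound \eqref{eq:bound} is
$O(|\tau|^{k(1-\gamma/2)-\gamma(p+n)/2})$, and this exponent tends to infinity
with $k$. The function $\tau\mapsto E_\tau(R_k)$ is entire, with Taylor series
\[
\sum_{m\geq0}\frac{(2\pi i\tau)^m}{m!}\,Q(\partial_y)^mR_k(e^y)\Big|_{y=0}.
\]
As a rational function, $R_k=(1-U^{2k})R/P$. So $R_k$ may be replaced by $R/P$
in the terms with $m<k$. Apply this, with $k$ arbitrarily large, to each inner
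sum in \eqref{eq:Zhat}.
\end{proof}

\subsection{A Complementary Example}\label{sec:example}

\begin{prop}
Let $\Gamma$ have a central vertex $0$ joined to leaves $1,2,3$, with all four
weights equal to $-3$. Let $w=(1,\frac13,\frac13,\frac13)$ and $r=2$. Then
$\widehat Z_2(M,\omega;\tau)=0$ for all $\tau$, whereas $Z_2(M,\omega)=2$.
\end{prop}

\begin{proof}
The matrix $B$ is negative definite and $Bw=(-2,0,0,0)$, so $w$ defines a class
$\omega\in H^1(M,\Q/2\Z)\smallsetminus H^1(M,\Z/2\Z)$. The quotient of
$\pi_1(M)$ by the meridian of the central vertex is the $(3,3,3)$ triangle
group. This group acts on $\bbC$ by affine maps with linear part
$\e\circ\omega$ and without a global fixed point. Hence the first cohomology of
$M$ twisted by $\e\circ\omega$ is nonzero, and $\calT=0$, in agreement with the
product in \eqref{eq:plumbing}. So every $z_2(\omega,\fraks)$ vanishes.

Let $L$ be the plumbing link, and denote the right side of \eqref{eq:surgery} by
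$\Sigma(L,w)$. We first check that it still computes $Z_2(M,\omega)$. Sliding
$L_1$ over $L_0$ gives a link $L'$ with meridian values
$w'=(w_0-w_1,w_1,w_2,w_3)$. None of these is integral, so
$Z_2(M,\omega)=\Sigma(L',w')$. Now replace $w$ by $w+t\one$ with $t\neq0$ small.
All meridian values of both links are then non-integral. Since $(B\one)_0=0$,
the deformed class still vanishes on the framing curve of $L_0$. Under these two
conditions a strand may be slid over the Kirby-colored component $L_0$ without
changing the invariant \cite[Section 5]{CGP14}. Therefore
\[
\Sigma(L,w+t\one)=\Sigma\bigl(L',(w+t\one)'\bigr).
\]
For $r=2$, the function $d$ and the link invariants are holomorphic in the
colors away from the odd integers \cite[Section 2.2]{CGP14}. No color on either
side is an odd integer at $t=0$. Letting $t\to0$ gives
$Z_2(M,\omega)=\Sigma(L,w)$.

Here $d(z)=1/(2\cos(\pi z/2))$, $\xi^z=\e(z/4)$ and $\Delta_-=2i$. The central
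color $\alpha_0$ is $0$ or $2$. By \eqref{eq:plumbing}, each leaf contributes
\[
J(\alpha_0)=\sum_{\beta\in\{-2/3,\,4/3\}}
d(\beta)\,\xi^{-3\beta^2/2+\alpha_0\beta},
\qquad J(0)=2\xi^{-2/3},\quad J(2)=-2 .
\]
Hence
\[
Z_2(M,\omega)=\frac{\xi^6}{(2i)^4}
\Bigl(\frac{J(0)^3}{d(0)}+\xi^{-6}\frac{J(2)^3}{d(2)}\Bigr)
=-\frac1{16}(-16-16)=2 .\qedhere
\]
\end{proof}

\end{document}
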